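\documentclass{amsart}
\usepackage{amssymb,amsthm,bm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\renewcommand{\theenumi}{\roman{enumi}}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\ord}{ord}

\title[The strength of a $Q$-polynomial association scheme]{A polylogarithmic bound on the strength of \\ a $Q$-polynomial association scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the spherical embedding of every $Q$-polynomial association scheme with first multiplicity $m\geqslant 3$ has strength $O((\log m)^3)$ as a spherical design, whatever the number of classes.
The proof combines a family of inequalities for the Krein parameters with a divisibility argument for the number of vertices.
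We also prove the conjecture of Lansdown, Martin, Munemasa, Suda, and Tanaka that the strength is at most seven in the dual thin case, with equality only for tight spherical $7$-designs.
\end{abstract}

\maketitle

\section{Introduction}

Following Delsarte, Goethals, and Seidel \cite{DGS}, we call a nonempty finite subset of the unit sphere $S^{m-1}\subset\mathbb{R}^m$ a \emph{spherical $t$-design} if every polynomial of degree at most $t$ has the same average over the subset as over the sphere.
The largest such $t$ is its \emph{strength}.
A design is \emph{tight} if its size meets the Fisher type lower bound of \cite{DGS}.

Let $(X,\mathcal{R})$ be a $Q$-polynomial association scheme with $d$ classes, and let $E$ be a $Q$-polynomial idempotent of rank $m$.
Then $|X|m^{-1}E$ is the Gram matrix of a set $\tilde{X}\subset S^{m-1}$, the \emph{spherical embedding} of the scheme.
We write $t(\tilde{X})$ for its strength.
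All tight designs arise in this way.
The regular polygons show that $t(\tilde{X})$ is unbounded for $m=2$.
For $m\geqslant 3$, the largest known value is $11$, attained by the shortest vectors of the Leech lattice.
Lansdown, Martin, Munemasa, Suda, and Tanaka \cite[Section~5]{LMMST} posed the problem of bounding $t(\tilde{X})$ by an absolute constant for $m\geqslant 3$.
This is the dual of the problem of bounding the girth of a distance-regular graph.

Absolute bounds are known under strong additional hypotheses.
Bannai and Damerell \cite{BD} showed that tight designs with $m\geqslant 3$ have strength at most $11$.
For schemes that are also $P$-polynomial, Suda \cite{Suda} obtained the bound $8$, and the sharp bound $5$ was proved in \cite{LMMST}.
In general we have $t(\tilde{X})\leqslant 2d$ by \cite{DGS}, and the finiteness theorem of Martin and Williford \cite{MW} implies that $t(\tilde{X})$ is bounded by some function of $m$.
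Our main result needs no additional hypothesis.

\begin{maintheorem}\label{main}
There is an absolute constant $C$ with the following property.
Let $\tilde{X}\subset S^{m-1}$ be the spherical embedding of a $Q$-polynomial association scheme with respect to a $Q$-polynomial idempotent of multiplicity $m\geqslant 3$.
Then
\[
 t(\tilde{X})\leqslant C(\log m)^3.
\]
Moreover, we always have $t(\tilde{X})\leqslant 3+\sqrt{8m}$.
\end{maintheorem}

Theorem~\ref{main} does not give an absolute bound, and that problem remains open.
We do obtain the sharp absolute bound for dual thin schemes.
Recall that the Terwilliger algebra $\bm{T}(x)$ is \emph{dual thin} if $\dim E_iW\leqslant 1$ for every primitive idempotent $E_i$ and every irreducible $\bm{T}(x)$-module $W$.

\begin{maintheorem}\label{thin}
In the setting of Theorem~\ref{main}, assume that $\bm{T}(x)$ is dual thin for at least one vertex $x$.
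Then either $t(\tilde{X})\in\{2,3,5\}$, or $\tilde{X}$ is a tight spherical $4$-design $(d=2)$, or $\tilde{X}$ is a tight spherical $7$-design $(d=4)$.
\end{maintheorem}

This proves the conjecture in \cite[Section~5]{LMMST}, where dual thinness is assumed at every vertex.
It is dual to Collins' theorem \cite{Collins} on the girth of a thin distance-regular graph.
The schemes of tight $7$-designs are dual thin by \cite[Section~5]{LMMST}, so the $\mathrm{E}_8$ root system shows that the bound $7$ is attained.

Section~\ref{sec: prelim} fixes the notation.
In Section~\ref{sec: moment}, we expand the first nonvanishing harmonic moment of $\tilde{X}$ around a vertex and deduce the bound $3+\sqrt{8m}$.
In Section~\ref{sec: Krein}, we show that the sequence $m^j/(b_0^*\cdots b_{j-1}^*)$ is absolutely monotone.
It follows that a scheme whose strength exceeds a large multiple of $\log m$ has nearly as few vertices as a tight design.
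Section~\ref{sec: main} shows that the number of vertices is then too small for the prime powers that have to divide it, unless the strength is $O((\log m)^3)$.
Theorem~\ref{thin} is proved in Section~\ref{sec: thin}, and Section~\ref{sec: remarks} contains some remarks.

\section{$Q$-polynomial association schemes and spherical harmonics}\label{sec: prelim}

We refer to \cite{BI} for association schemes and to \cite{DX,DGS} for spherical harmonics.

\begin{assumption}
Throughout, $(X,\mathcal{R})$ is a symmetric association scheme with a $Q$-polynomial ordering $E_0,\dots,E_d$ and multiplicities $m_0,\dots,m_d$, where $m=m_1\geqslant 3$.
We identify $X$ with $\tilde{X}$ and set
\[
 v=|X|,\qquad t=t(\tilde{X}),\qquad e=\lfloor t/2\rfloor,\qquad n=\lceil t/2\rceil,\qquad N=t+1=e+n+1.
\]
The cosines are $1=\sigma_0>\sigma_1>\cdots>\sigma_d$, the corresponding valencies are $k_0,\dots,k_d$, and $S=\{\sigma_0,\dots,\sigma_d\}$.
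\end{assumption}

We have $2\leqslant t\leqslant 2d$.
Equip $\mathbb{R}^X$ with the inner product $\langle f,g\rangle_X=v^{-1}\sum_{y}f(y)g(y)$, and let $V_i$ be the image of $E_i$.
Let $\Pol_i$ be the space of polynomial functions of degree at most $i$ on $S^{m-1}$.
The $Q$-polynomial property says that $\Pol_i|_X=V_0+\cdots+V_i$.
In particular, multiplication by a linear function maps $V_i$ into $V_{i-1}+V_i+V_{i+1}$.
We write $M_i=\dim\Pol_i|_X$.

There are polynomials $u_i$ of degree $i$ with $u_i(1)=1$ and $(E_i)_{x,y}=v^{-1}m_iu_i(x\cdot y)$.
The Krein parameters satisfy $a_i^*+b_i^*+c_i^*=m$, $m_ib_i^*=m_{i+1}c_{i+1}^*$, and
\begin{equation}\label{rec}
 mz\,u_i(z)=b_i^*u_{i+1}(z)+a_i^*u_i(z)+c_i^*u_{i-1}(z)\qquad(z\in S,\ 0\leqslant i\leqslant d),
\end{equation}
where $b_d^*=c_0^*=0$.
Hence the leading coefficient of $u_j$ is
\[
 \ell_j=\frac{m^j}{b_0^*b_1^*\cdots b_{j-1}^*},
\]
and $1=\ell_0\leqslant\ell_1\leqslant\cdots\leqslant\ell_d$.

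For a polynomial $F$ in one variable and a unit vector $x$, write $F^x(\xi)=F(x\cdot\xi)$.
Once $x$ is fixed, $Z$ denotes multiplication by $x\cdot\xi$.
For $x\in X$ and $f\in V_i$, we have $\langle u_i^x,f\rangle_X=f(x)/m_i$.
Let $K_F$ be the matrix $(v^{-1}F(y\cdot y'))_{y,y'\in X}$.
If $F=\sum_iF_iu_i$ on $S$ and $x\in X$, then $E_iF^x=F_iu_i^x$, and
\begin{equation}\label{eig}
 K_F\text{ acts on }V_i\text{ as the scalar }F_i/m_i=\langle F^x,u_i^x\rangle_X.
\end{equation}

Inner products and norms without subscript refer to the uniform probability measure on $S^{m-1}$.
Let $\Harm_i$ be the space of spherical harmonics of degree $i$, and let $h_i$ be its dimension.
Its reproducing kernel is $h_iG_i(\xi\cdot\eta)$, where the Gegenbauer polynomials $G_i$ satisfy $G_i(1)=1$ and
\begin{equation}\label{Grec}
 zG_i=\beta_iG_{i+1}+\gamma_iG_{i-1},\qquad \gamma_i=\frac{i}{m+2i-2},\qquad \beta_i=1-\gamma_i.
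\end{equation}
We have $h_i\beta_i=h_{i+1}\gamma_{i+1}$, and $1/m\leqslant\gamma_i<1/2$ for $i\geqslant 1$.
Thus $h_i<h_{i+1}\leqslant mh_i$.
Let $\ell_i^\circ$ be the leading coefficient of $G_i$.
Restriction to $X$ is an isometry on $\Pol_e$.
Comparing reproducing kernels, we obtain
\[
 V_i=\Harm_i|_X,\qquad m_i=h_i,\qquad u_i=G_i\qquad(0\leqslant i\leqslant e).
\]
For every $l$, write
\[
 G_l=\sum_{i=0}^d g_{l,i}u_i\quad\text{on }S.
\]
Then $\sum_ig_{l,i}=1$, and $g_{l,i}\geqslant 0$ because $K_{G_l}$ is positive semidefinite.

Finally, fix a unit vector $x$.
Let $\Harm_r(x^\perp)$ be the space of homogeneous harmonic polynomials of degree $r$ on $x^\perp$, composed with the orthogonal projection onto $x^\perp$.
Its dimension $h_r'$ is positive since $m\geqslant 3$.
There is an orthogonal decomposition
\[
 \Harm_l=\bigoplus_{r=0}^l\Harm_{l,r},\qquad \Harm_{l,r}=\{p_{l,r}^x\psi:\psi\in\Harm_r(x^\perp)\},
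\]
where $p_{l,r}$ is the monic Gegenbauer polynomial of degree $l-r$ and parameter $r+(m-2)/2$.
Set $\lambda_r=r(r+m-3)$.
By the recurrence for the $p_{l,r}$, the operator $Z$ maps $\Harm_{l,r}$ into $\Harm_{l-1,r}+\Harm_{l+1,r}$.
For $r<l$, its component $\Harm_{l-1,r}\to\Harm_{l,r}$ is a bijection that multiplies squared norms by
\begin{equation}\label{step}
 \frac{\lambda_l-\lambda_r}{(2l+m-2)(2l+m-4)}.
\end{equation}

\section{The first nonvanishing moment}\label{sec: moment}

Since $X$ has strength exactly $N-1$, there is a nonzero $H\in\Harm_N$ such that
\begin{equation}\label{H}
 \langle 1,f\rangle_X=\langle 1,f\rangle+\langle H,f\rangle\qquad(f\in\Pol_N).
\end{equation}
Given a unit vector $x$, let $H_r$ be the component of $H$ in $\Harm_{N,r}$.
If $1\leqslant r\leqslant N$ and $F$ is any polynomial of degree exactly $N-r$, then \eqref{H} gives
\begin{equation}\label{criterion}
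 H_r=0\iff\langle F^x,\psi\rangle_X=0\ \text{ for all }\psi\in\Harm_r(x^\perp).
\end{equation}

The first lemma says that the derived designs of $X$ are $n$-designs.
Derived designs of $Q$-polynomial schemes were studied earlier by Suda \cite{Suda}.

\begin{lemma}\label{derived}
Let $x\in X$ and $1\leqslant r\leqslant n$.
Then $\langle F^x,\psi\rangle_X=0$ for every polynomial $F$ and every $\psi\in\Harm_r(x^\perp)$.
In particular, $H_r=0$.
\end{lemma}

\begin{proof}
As $2r-1\leqslant t$, the function $\psi|_X$ is orthogonal to $\Pol_{r-1}|_X$, so it lies in $V_r$.
Hence $\langle F^x,\psi\rangle_X=F_r\psi(x)/m_r=0$.
\end{proof}

\begin{lemma}\label{lift}
Let $0\leqslant i\leqslant e<l$, and put $c=g_{l,i}/h_i$.
For a unit vector $x$, define
\[
 \Phi=\frac1v\sum_{y\in X}G_i(x\cdot y)\,G_l^y\in\Harm_l.
\]
Let $\Phi_r$ be its component in $\Harm_{l,r}$, with $\Phi_r=0$ for $r>l$.
\begin{enumerate}
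\item We have $\Phi=cG_i^x$ on $X$, and $\|\Phi\|^2=c/(h_ih_l)$.
\item If $x\in X$, then $\Phi_0=cG_l^x$ and $\Phi_1=\cdots=\Phi_e=0$.
\item If $l=N-i$, then $c>0$, and there is $C_i>0$ independent of $x$ and $r$ such that
\[
 \|\Phi_r\|^2=C_i\|H_r\|^2\prod_{j=l+1}^N(\lambda_j-\lambda_r)\qquad(0\leqslant r\leqslant N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The restriction of $G_i^x$ lies in $V_i$ and has squared norm $1/h_i$.
We have $\Phi|_X=K_{G_l}G_i^x$ and $h_l\|\Phi\|^2=\langle G_i^x,K_{G_l}G_i^x\rangle_X$, so \eqref{eig} applies.

(ii) We have $\Phi_0=\Phi(x)G_l^x=cG_l^x$ by (i).
For $f\in\Harm_l$,
\begin{equation}\label{pair}
 h_l\langle\Phi,f\rangle=\langle G_i^x,f\rangle_X.
\end{equation}
By Lemma~\ref{derived}, this vanishes if $f\in\Harm_{l,r}$ with $1\leqslant r\leqslant e$.

(iii) By \eqref{H}, the right side of \eqref{pair} equals $\ell_i^\circ\langle H,Z^if\rangle$.
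The formula now follows from \eqref{step}.
Choosing $x$ with $H(x)\ne0$ gives $\Phi_0\ne0$, so $c>0$ by (i).
\end{proof}

\begin{proposition}\label{sqrt}
We have $t\leqslant 3+\sqrt{8m}$.
In particular, $e\leqslant m$.
\end{proposition}

\begin{proof}
We may assume that $e\geqslant 2$.
The products in Lemma~\ref{lift}\,(iii), for $0\leqslant i\leqslant e$, span the polynomials of degree at most $e$ in $\lambda_r$.
By Lemma~\ref{lift}\,(i), the sum $\sum_r\|H_r\|^2F(\lambda_r)$ is therefore independent of $x\in S^{m-1}$ whenever $\deg F\leqslant e$.
By Schur's lemma, the average of $\|H_r\|^2$ over $x\in S^{m-1}$ is $\|H\|^2h_r'/h_N$.

Now fix $x\in X$, and let $\alpha_r\geqslant0$ be the ratio of $\|H_r\|^2$ to this average.
Then
\[
 \sum_{r=0}^Nh_r'(1-\alpha_r)F(\lambda_r)=0\qquad(\deg F\leqslant e).
\]
By Lagrange interpolation, $h_r'(1-\alpha_r)\prod_{j\ne r}(\lambda_r-\lambda_j)$ is a polynomial in $\lambda_r$ of degree at most $N-e-1=n$.
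Here $j$ runs over $\{0,\dots,N\}$.
The number $h_r'\prod_{j\ne r}(\lambda_r-\lambda_j)$ equals $(-1)^N\varphi(r)/(m-3)!$, where
\[
 \varphi(r)=(-1)^r(N-r)!\,(N+r+m-3)!.
\]
Thus $\varphi(r)$ and $\alpha_r\varphi(r)$ have the same divided differences of order $n+1$ with respect to the nodes $\lambda_r$.
We denote divided differences by square brackets.
Since $\alpha_1=\cdots=\alpha_n=0$ by Lemma~\ref{derived}, and $\alpha_{n+2},\alpha_{n+3}\geqslant 0$, we obtain
\begin{equation}\label{sign}
 (-1)^{n+1}\varphi[1,\dots,n,n+2,n+3]\geqslant0.
\end{equation}

Induction on $k$ gives
\[
 \varphi[r,\dots,r+k]=(-1)^{r+k}\frac{(N-r-k)!\,(N+r+m-3)!}{k!}\prod_{j=0}^{k-1}\frac{2N+m-2-2j}{2r+m-2+2j}.
\]
The induction step uses $\lambda_{r+k+1}-\lambda_r=(k+1)(2r+k+m-2)$ and
\begin{multline*}
 (N+r+m-2)(2r+m-2)+(N-r-k)(2r+m-2+2k)\\=(2r+k+m-2)(2N+m-2-2k).
\end{multline*}
Put $D_k=\varphi[1,\dots,k+1]$, which has sign $(-1)^{k+1}$.
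The divided difference in \eqref{sign} equals $D_{n+1}+(\lambda_{n+3}-\lambda_{n+1})D_{n+2}$.
Hence
\[
 1\leqslant(\lambda_{n+3}-\lambda_{n+1})\left|\frac{D_{n+2}}{D_{n+1}}\right|
 =\frac{2(m+2n+1)(m+2e-2)}{(e-1)(n+2)(m+2n+2)}.
\]
It follows that $2m>(e-1)(n-2)$.
For either parity of $t$, this gives $(t-3)^2\leqslant 8m$.
\end{proof}

\section{Inequalities for the Krein parameters}\label{sec: Krein}

The next result holds regardless of the strength.
Its proof uses a positive semidefinite kernel attached to a base point, as in the work of Bachoc and Vallentin \cite{BV}.

\begin{proposition}\label{monotone}
For $0\leqslant r\leqslant d$, we have
\[
 \varepsilon_r:=\sum_{j=0}^r(-1)^{r-j}\binom rj\ell_j\geqslant0.
\]
\end{proposition}

\begin{proof}
Fix $x\in X$.
The matrix with entries $(y\cdot y'-(x\cdot y)(x\cdot y'))^r$ is an entrywise power of a Gram matrix, so it is positive semidefinite.
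Evaluating its quadratic form at $u_r^x$, we get
\[
 \sum_{j=0}^r(-1)^{r-j}\binom rj\big\langle Z^{r-j}u_r^x,\,K_{z^j}Z^{r-j}u_r^x\big\rangle_X\geqslant0.
\]
By \eqref{rec}, the vector $Z^{r-j}u_r^x$ lies in $V_j+\cdots+V_d$, and its component in $V_j$ is
\[
 \frac{c_r^*\cdots c_{j+1}^*}{m^{r-j}}\,u_j^x=\frac{m_j\ell_j}{m_r\ell_r}\,u_j^x.
\]
By \eqref{eig}, $K_{z^j}$ vanishes on $V_i$ for $i>j$, and acts on $V_j$ as $1/(m_j\ell_j)$.
Since $\|u_j^x\|_X^2=1/m_j$, the $j^{\mathrm{th}}$ inner product above is $\ell_j/(m_r\ell_r)^2$.
\end{proof}

We have $\ell_j=\sum_r\binom jr\varepsilon_r$.
So if $\varepsilon_{e+1}$ or $\varepsilon_{e+2}$ is not too small, then $\ell_j$ grows very quickly for $j>e$.
The lower bound we need comes from a polynomial that vanishes on $X$.
Bannai's observation \cite[Section~3]{LMMST} is that such a polynomial has degree greater than $e$, unless it vanishes on the sphere.
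Here is a converse.

\begin{lemma}\label{vanishing}
Some nonzero $f\in\Pol_{e+1}$ vanishes on $X$.
\end{lemma}

\begin{proof}
Suppose that restriction is injective on $\Pol_{e+1}$, so that $d\geqslant e+1$.
Write $F=\sum_{i\leqslant e+1}m_iu_i=\sum_{i\leqslant e+1}\kappa_ih_iG_i$.
For $f\in\Pol_{e+1}$, the identity $f=v^{-1}\sum_yf(y)F^y$ holds on $X$, and hence on the sphere.
Thus $\langle f,\psi\rangle=\kappa_i\langle f,\psi\rangle_X$ for $\psi\in\Harm_i$.
Summing over $f=\psi$ in an orthonormal basis of $\Harm_i$ gives $\kappa_i=1$.
So $X$ is a $(2e+2)$-design, a contradiction.
\end{proof}

\begin{lemma}\label{gap}
There are $l\in\{e+1,e+2\}$ and $i\in\{e-1,e\}$ with $g_{l,i}\geqslant1/(2m^4)$.
\end{lemma}

\begin{proof}
Let $g$ be the largest of these four numbers, and let $l\in\{e+1,e+2\}$.
The restriction map $\rho\colon\Harm_l\to\mathbb{R}^X$ satisfies $\rho\rho^*=h_lK_{G_l}$.
By \eqref{eig}, $g_{l,i}=0$ for $i\leqslant e-2$, since then $l+i\leqslant t$.
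Hence $(E_0+\cdots+E_e)\rho$ has squared operator norm $\max_{i\leqslant e}h_lg_{l,i}/h_i\leqslant m^3g$.
Let $\Pi$ be the orthogonal projection of $L^2(S^{m-1})$ onto $\Pol_e$.
It follows that every $\phi\in\Pol_{e+2}$ vanishing on $X$ satisfies
\[
 \|\Pi\phi\|^2=\|(E_0+\cdots+E_e)(\phi-\Pi\phi)|_X\|_X^2\leqslant 2m^3g\|\phi\|^2.
\]
Apply this to $\phi=\xi_af$ for $1\leqslant a\leqslant m$, where $f$ is from Lemma~\ref{vanishing} and the $\xi_a$ are the coordinates.
We have $\sum_a\|\xi_af\|^2=\|f\|^2$.
The quadratic form $\sum_a\|\Pi(\xi_af)\|^2$ has kernel $z\sum_{i\leqslant e}h_iG_i(z)$, where $z=\xi\cdot\eta$.
By \eqref{Grec}, this kernel equals
\[
 \sum_{i<e}h_iG_i+\gamma_eh_eG_e+\gamma_{e+1}h_{e+1}G_{e+1}.
\]
So the form is at least $\|f\|^2/m$, and $1/m\leqslant2m^3g$.
\end{proof}

\begin{lemma}\label{angle}
If $e\geqslant\max\{3,\log_2m\}$, then $\sigma_1\leqslant1-\delta$, where $\delta=2^{-15}$.
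\end{lemma}

\begin{proof}
Write $\sigma=\sigma_1$.
We may assume that $\sigma\geqslant0.991$.
Take $l,i$ from Lemma~\ref{gap}, and apply Lemma~\ref{lift} with $x\in X$.
On $X$ we have
\begin{equation}\label{difference}
 c(G_i^x-G_l^x)=\sum_{e<r\leqslant l}\Phi_r.
\end{equation}
Each $\Phi_r$ is bounded on the sphere by $\sqrt{h_l}\|\Phi\|=\sqrt{c/h_i}$.
As $l-r\in\{0,1\}$, its value at $zx+\sqrt{1-z^2}\,\eta$, for a unit vector $\eta\perp x$, has the form $z^{l-r}(1-z^2)^{r/2}\psi(\eta)$.
Taking $z=2^{-1/2}$ shows that $|\psi(\eta)|\leqslant2^{l/2}\sqrt{c/h_i}$.
Now \eqref{difference} gives
\begin{equation}\label{upper}
 |G_i(\sigma)-G_l(\sigma)|\leqslant 2^{1+l/2}g_{l,i}^{-1/2}(1-\sigma^2)^{(e+1)/2}\leqslant2^{e+3}m^2(1-\sigma)^{(e+1)/2}.
\end{equation}

For $j\leqslant e\leqslant m$ we have $\gamma_j\leqslant3/7$, so $0.9\beta_j+\gamma_j/0.9<\sigma$.
By \eqref{Grec} and induction, $G_{j+1}(\sigma)\geqslant0.9\,G_j(\sigma)>0$ for $j\leqslant e$.
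We may rewrite \eqref{Grec} as
\[
 \beta_j(G_j-G_{j+1})=(1-z)G_j+\gamma_j(G_{j-1}-G_j).
\]
A second induction gives $G_j(\sigma)-G_{j+1}(\sigma)\geqslant(1-\sigma)G_j(\sigma)$ for $j\leqslant e+1$.
So the left side of \eqref{upper} is at least $0.9^e(1-\sigma)$.
Since $8\leqslant 2^e$ and $m^2\leqslant4^e$, we get $(1-\sigma)^{(e-1)/2}\geqslant32^{-e}$.
Hence $1-\sigma\geqslant32^{-3}$.
\end{proof}

\begin{proposition}\label{small}
Let $w=\lceil5\log_2m\rceil+19$, and assume that $e\geqslant2^{16}w$.
Then
\[
 v<2\dim\Pol_{e+w}\leqslant4\binom{m+e+w-1}{e+w},\qquad d\leqslant2(e+w).
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{half}
 M_{e+w}>v/2.
\end{equation}
This is clear if $d\leqslant e+w$, so assume that $j:=e+w+1\leqslant d$.

Define $\varepsilon_r^\circ$ from the $\ell_i^\circ$ as in Proposition~\ref{monotone}.
Let $\eta$ be a coordinate of a uniformly random point of $S^{m-2}$.
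Laplace's integral $G_i(z)=\mathbb{E}(z+\eta\sqrt{z^2-1})^i$ gives $\ell_i^\circ=\mathbb{E}(1+\eta)^i$, so $\varepsilon_r^\circ=\mathbb{E}\eta^r\geqslant0$.
Also, $\varepsilon_r^\circ=\varepsilon_r$ for $r\leqslant e$.
For $l$ as in Lemma~\ref{gap}, we have $\ell_l^\circ/\ell_l=g_{l,l}\leqslant1-1/(2m^4)$.
Therefore
\[
 \frac{\ell_e}{2m^4}\leqslant\ell_l-\ell_l^\circ\leqslant\sum_{e<r\leqslant l}\binom lr\varepsilon_r.
\]
For these $r$, we have $\binom jr/\binom lr\geqslant\binom j{e+1}/(e+2)\geqslant(e/w)^w/(2m)$.
Proposition~\ref{monotone} now yields
\begin{equation}\label{growth}
 \ell_j\geqslant\sum_{e<r\leqslant l}\binom jr\varepsilon_r\geqslant\frac{\ell_e}{4m^5}\Big(\frac ew\Big)^w.
\end{equation}

Fix $x\in X$.
In the orthonormal system $\sqrt{m_i}\,u_i^x$, the operator $Z$ is a symmetric tridiagonal matrix with eigenvalues $\sigma_0,\dots,\sigma_d$.
Its leading $i\times i$ submatrix has characteristic polynomial $u_i/\ell_i$.
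Let $z_1>\cdots>z_j$ be the zeros of $u_j$.
By Cauchy interlacing, $z_1<1$ and $z_2\leqslant\sigma_1\leqslant1-\delta$, and $z_{w+1+a}$ is at most the $a^{\mathrm{th}}$ largest zero of $u_e$ for $1\leqslant a\leqslant e$.
Thus
\[
 \frac1{\ell_j}=\prod_{a=1}^j(1-z_a)\geqslant\frac{(1-z_1)\delta^w}{\ell_e}.
\]
Since $\delta e/w\geqslant2$, it follows from \eqref{growth} that $1-z_1\leqslant4m^52^{-w}<\delta/2$.

Let $F=u_j/(z-z_1)$.
As $\langle u_j^x,F^x\rangle_X=0$, we have
\[
 (1-z_1)\|F^x\|_X^2=\langle(1-Z)F^x,F^x\rangle_X\geqslant\delta\Big(\|F^x\|_X^2-\frac{F(1)^2}{v}\Big).
\]
Hence $F(1)^2>v\|F^x\|_X^2/2$.
On the other hand, $F(1)=\sum_{i<j}F_i$ and $\|F^x\|_X^2=\sum_{i<j}F_i^2/m_i$, so $F(1)^2\leqslant M_{j-1}\|F^x\|_X^2$ by the Cauchy--Schwarz inequality.
This proves \eqref{half} and the bound on $v$.

The polynomial $u_d$ has no zero in $S$, since by \eqref{rec} such a zero would be a zero of $u_0$.
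So multiplication by $u_d^x$ is injective on $\mathbb{R}^X$.
It maps $V_0+\cdots+V_a$ into $V_{d-a}+\cdots+V_d$.
Hence $2M_a\leqslant v$ whenever $2a<d$, and \eqref{half} gives $d\leqslant2(e+w)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec: main}

In view of Proposition~\ref{sqrt}, it remains to prove the first bound.
Put $L=\log m>1$, $W=m+2e\leqslant3m$, and $\omega=\lceil\log_3W\rceil$.
We may assume that $e\geqslant C_0L^3$, where the absolute constant $C_0$ is so large that
\[
 e\geqslant2^{16}w,\qquad \omega\leqslant e/(4L).
\]
All implied constants in this section are absolute.
By Proposition~\ref{small},
\begin{equation}\label{sizes}
 d=O(e),\qquad\log v=O(eL).
\end{equation}

As in the work of Bannai and Damerell \cite{BD}, the argument starts from rationality.
We use Suzuki's theorem \cite[Theorem~1]{Suzuki}: since $m\geqslant3$, any other $Q$-polynomial ordering begins with $E_0,E_2$, or with one of
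\[
 E_0,E_d,E_1;\qquad E_0,E_d,E_2;\qquad E_0,E_{d-1},E_2;\qquad E_0,E_5,E_3.
\]
The idea of combining it with the Galois action is taken from \cite{MW}; see also \cite{BNS}.

\begin{lemma}\label{rational}
Each $s_j:=\sigma_j^2$ is rational, and its denominator $q_j$ satisfies $\log q_j=O(L)$.
\end{lemma}

\begin{proof}
An automorphism of $\overline{\mathbb{Q}}$, applied entrywise, sends $E_0,\dots,E_d$ to a $Q$-polynomial ordering with the same sequence of ranks.
Since $m_1<m_2<m_3$, Suzuki's theorem shows that it fixes $E_2$.
Thus $G_2(\sigma_j)=(ms_j-1)/(m-1)$ is rational.

For $i\leqslant e$, the number $k_jG_i(\sigma_j)$ is an eigenvalue of an adjacency matrix, so it is an algebraic integer.
Let $r=2\lfloor e/2\rfloor$.
The Gegenbauer expansion of a monomial \cite[\S18.18(iv)]{DLMF} reads
\[
 z^r=\sum_{i=0}^{r/2}\frac{r!}{2^i\,i!}\cdot\frac{m-2+2r-4i}{\prod_{a=0}^{r-i}(m-2+2a)}\binom{r-2i+m-3}{r-2i}G_{r-2i}(z).
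\]
Hence $Qk_js_j^{r/2}\in\mathbb{Z}$, where $Q=\prod_{a=0}^r(m-2+2a)\leqslant W^{e+1}$.
So $q_j^{r/2}\leqslant Qv$, and \eqref{sizes} applies.
\end{proof}

Define a linear functional $I$ on $\mathbb{Q}[s]$ by
\[
 I(s^a)=\mu_a:=\prod_{i=0}^{a-1}\frac{2i+1}{m+2i}.
\]
The number $\mu_a$ is the average of $(x\cdot\xi)^{2a}$ over the sphere, so
\begin{equation}\label{quadrature}
 vI(F)=\sum_{j=0}^dk_jF(s_j)\qquad(\deg F\leqslant e).
\end{equation}

Let $\ord_p$ be the $p$-adic valuation, and let $\mathbb{Z}_{(p)}$ be the ring of $p$-integral rationals.
Suppose that $B$ is the product of an $a$-term arithmetic progression in $\{1,\dots,W\}$ whose difference is prime to $p$.
Counting the multiples of each power of $p$ gives
\begin{equation}\label{AP}
 0\leqslant\ord_pB-\ord_p(a!)\leqslant\log_pW.
\end{equation}
Consequently, for $0\leqslant a\leqslant e$,
\begin{equation}\label{moments}
 |\ord_p\mu_a|\leqslant\log_pW\quad(p\text{ odd}),\qquad\ord_2\mu_a\geqslant-2e-\log_2W.
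\end{equation}

Call an odd prime $p$ \emph{good} if it divides $q_j$ for at most $e/(4L)$ indices $j$, and \emph{bad} otherwise.
By \eqref{sizes} and Lemma~\ref{rational},
\begin{equation}\label{bad}
 \sum_{p\text{ bad}}\log p\leqslant\frac{4L}{e}\sum_{j=0}^d\log q_j=O(L^2).
\end{equation}

\begin{lemma}\label{local}
Let $p$ be good and let $A\geqslant0$ be an integer.
Suppose that $F\in p^{-A}\mathbb{Z}_{(p)}[s]$ maps $\mathbb{Z}_{(p)}$ into itself, and that $\deg F+A\leqslant e-e/(2L)$.
Then $vI(F)\in\mathbb{Z}_{(p)}$.
\end{lemma}

\begin{proof}
Let $P=\prod_{j:\,p\mid q_j}(1-s/s_j)$.
This is a polynomial in $ps$ over $\mathbb{Z}_{(p)}$ with constant term $1$.
Let $P^*$ be the power series $1/P$, truncated at degree $A+\omega$.
Then $PP^*-1\in p^{A+\omega}\mathbb{Z}_{(p)}[s]$.
The polynomial $FPP^*$ has degree at most $e$.
It vanishes at $s_j$ if $p\mid q_j$, and is $p$-integral at the other $s_j$.
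So $vI(FPP^*)\in\mathbb{Z}_{(p)}$ by \eqref{quadrature}.
Finally, $FPP^*-F\in p^\omega\mathbb{Z}_{(p)}[s]$, so $I(FPP^*-F)\in\mathbb{Z}_{(p)}$ by \eqref{moments}.
\end{proof}

From now on, let
\[
 a=\lfloor e-e/(2L)\rfloor,\qquad b=\lfloor e/6\rfloor.
\]

\begin{lemma}\label{divisible}
For every good prime $p$, we have
\[
 \ord_p(v\mu_a)\geqslant\max\{0,\ b/p-2-2\log_pW\}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{local} with $F=s^a$ gives $\ord_p(v\mu_a)\geqslant0$.

Next, let $0\leqslant i,j\leqslant b$.
Since $\ord_p(b!)\leqslant b/2$, Lemma~\ref{local} applies to $F=\binom si\binom sj$ with $A=b$.
The orthogonal polynomials for $I$ are the $G_{2i}$, viewed as polynomials in $s=z^2$.
Hence
\[
 \det\Big(vI\big(\tbinom si\tbinom sj\big)\Big)_{i,j=0}^b=\prod_{i=0}^b\frac{v\,\nu_{2i}}{(i!)^2}\in\mathbb{Z}_{(p)},
\]
where
\[
 \nu_r=\|G_r^x/\ell_r^\circ\|^2=\prod_{j=1}^r\frac{j(m+j-3)}{(m+2j-4)(m+2j-2)}.
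\]
By \eqref{AP}, $\ord_p\nu_{2i}\leqslant\log_pW$.
Also, $\ord_p(i!)\geqslant i/p-1$.
Therefore $\ord_pv\geqslant b/p-2-\log_pW$, and \eqref{moments} completes the proof.
\end{proof}

We now estimate the rational number $v\mu_a$ in two ways.
We have $\mu_a\binom{m+a-1}{a}\leqslant2^a$ and $\binom{m+i}{i+1}\leqslant m\binom{m+i-1}{i}$.
So Proposition~\ref{small} gives $v\mu_a\leqslant2^{a+2}m^{e+w-a}$, and
\begin{equation}\label{archimedean}
 \log(v\mu_a)\leqslant O(e).
\end{equation}

On the other hand, $\log(v\mu_a)=\sum_p\ord_p(v\mu_a)\log p$.
By \eqref{moments} and \eqref{bad}, the prime $2$ and the $O(L^2)$ bad primes contribute at least $-O(e+L^3)=-O(e)$.
The good primes greater than $e/L$ contribute a nonnegative amount.
Applying Lemma~\ref{divisible} to the other good primes, we find
\[
 \log(v\mu_a)\geqslant b\sum_{\substack{p\leqslant e/L\\ p\text{ good}}}\frac{\log p}{p}-\frac eL\cdot4\log W-O(e).
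\]
By Mertens' theorem, $\sum_{p\leqslant y}(\log p)/p=\log y+O(1)$.
Splitting the bad primes at $L^2$ and using \eqref{bad}, we see that $\sum_{p\text{ bad}}(\log p)/p\leqslant2\log L+O(1)$.
Hence
\[
 \log(v\mu_a)\geqslant b\log(e/L^3)-O(e).
\]
Together with \eqref{archimedean}, this gives $e=O(L^3)$.
Since $t\leqslant 2e+1$, Theorem~\ref{main} follows.

\section{Proof of Theorem~\ref{thin}}\label{sec: thin}

Assume that $\bm{T}(x)$ is dual thin and that $e\geqslant2$.
The standard module is a direct sum of irreducible modules, so the algebra $E_e\bm{T}(x)E_e$ is commutative.
Note that $Z\in\bm{T}(x)$.

\begin{lemma}\label{reflection}
If $N/2<l\leqslant2e-1$, then $G_l=G_{N-l}$ on $S$.
\end{lemma}

\begin{proof}
Identify $V_e$ with $\Harm_e$.
Since $X$ is a $2e$-design, $E_eZE_{e-1}ZE_e$ may be computed on the sphere.
It acts on $\Harm_{e,r}$ as the scalar \eqref{step} with $l=e$, and these scalars are distinct for $0\leqslant r\leqslant e$.
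So the commuting operator $E_eZ^{N-2e}E_e$ preserves each $\Harm_{e,r}$.

Let $1\leqslant r\leqslant2e-1$, and write $r=r_1+r_2$ with $0\leqslant r_1<r_2\leqslant e$.
Take $\zeta\in x^\perp\otimes\mathbb{C}$ with $\zeta\cdot\zeta=0$, where all inner products are extended bilinearly.
Then $p_{e,r_i}(x\cdot\xi)(\zeta\cdot\xi)^{r_i}\in\Harm_{e,r_i}\otimes\mathbb{C}$ for $i=1,2$.
By the previous paragraph,
\[
 \sum_{y\in X}F(x\cdot y)(\zeta\cdot y)^r=0,\qquad F=z^{N-2e}p_{e,r_1}p_{e,r_2}.
\]
Here $\deg F=N-r$.
As $\dim x^\perp\geqslant2$, the functions $(\zeta\cdot\xi)^r$ span $\Harm_r(x^\perp)\otimes\mathbb{C}$.
So $H_r=0$ by \eqref{criterion}.

Now apply Lemma~\ref{lift} with $i=N-l\leqslant e$.
By (ii) and (iii), $\Phi=cG_l^x$ and $c>0$.
By (i), $\Phi=cG_i^x$ on $X$.
\end{proof}

\subsection*{Even strength}
Let $t=2e\geqslant4$.
By Lemma~\ref{reflection}, $G_{e+1}-G_e$ vanishes on $S$, so $d=e$.
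Then $v=\dim\Pol_e$, and $X$ is tight.
If $e\geqslant3$, then also $G_{e+2}=G_{e-1}$ on $S$.
By \eqref{Grec}, we then have
\[
 0=z(G_{e+1}-G_e)=(\beta_{e+1}-\gamma_e)(G_{e-1}-G_e)\quad\text{on }S.
\]
This is impossible, because $\beta_{e+1}>1/2>\gamma_e$ and $|S|=e+1$.
So $X$ is a tight $4$-design.

\subsection*{Odd strength}
Let $t=2e+1\geqslant7$.
By Lemma~\ref{reflection}, $G_{e+2}-G_e$ vanishes on $S$.
Since $d\geqslant e+1$, we get $d=e+1$, and $S$ consists of all the zeros of this polynomial.
In particular, $-1\in S$, so $X=-X$.
If $e\geqslant4$, then also $G_{e+3}=G_{e-1}$ on $S$, and
\[
 0=z(G_{e+2}-G_e)=(\beta_{e+2}-\gamma_e)(G_{e-1}-G_{e+1})\quad\text{on }S.
\]
This is impossible, because $|S|=e+2$.
So $t=7$ and $d=4$.
Every function on $X$ is a polynomial of degree at most four, so the odd functions form the space $V_1+V_3$.
Hence $v=2(h_1+h_3)=2\binom{m+2}{3}$, and $X$ is a tight $7$-design.
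Theorem~\ref{thin} follows.

\section{Concluding remarks}\label{sec: remarks}

By Lemma~\ref{vanishing}, the least degree of a polynomial that vanishes on $\tilde{X}$ but not on the sphere is exactly $\lfloor t(\tilde{X})/2\rfloor+1$.
Theorem~\ref{main} therefore says that the ideal of $\tilde{X}$, studied by Martin and Steele \cite{MS}, always contains such a polynomial of degree $O((\log m)^3)$.

Proposition~\ref{monotone} gives feasibility conditions that can be read directly from a Krein array.
For example, the case $r=3$ is
\[
 b_2^*\leqslant\frac{m^2}{3m-2b_1^*},
\]
and the icosahedron attains equality.

Proposition~\ref{small} applies as soon as the strength exceeds a constant multiple of $\log m$.
The exponent three in Theorem~\ref{main} arises only in Section~\ref{sec: main}.
This suggests an intermediate step towards the absolute bound asked for in \cite{LMMST}.

\begin{problem}
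Show that $t(\tilde{X})=O(\log m)$ for every $Q$-polynomial association scheme with $m\geqslant3$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BV} C. Bachoc and F. Vallentin, New upper bounds for kissing numbers from semidefinite programming, J. Amer. Math. Soc. 21 (2008), 909--924.

\bibitem{BD} E. Bannai and R. M. Damerell, Tight spherical designs, I, J. Math. Soc. Japan 31 (1979), 199--207; II, J. London Math. Soc. (2) 21 (1980), 13--30.

\bibitem{BI} E. Bannai and T. Ito, Algebraic Combinatorics I: Association Schemes, Benjamin/Cummings, Menlo Park, 1984.

\bibitem{BNS} P. Boyvalenkov, H. Nozaki, and N. Safaei, Rationality of the inner products of spherical $s$-distance $t$-designs for $t\geq 2s-2$, $s\geq 3$, arXiv:2204.00261.

\bibitem{Collins} B. V. C. Collins, The girth of a thin distance-regular graph, Graphs Combin. 13 (1997), 21--30.

\bibitem{DX} F. Dai and Y. Xu, Approximation Theory and Harmonic Analysis on Spheres and Balls, Springer, New York, 2013.

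\bibitem{DGS} P. Delsarte, J. M. Goethals, and J. J. Seidel, Spherical codes and designs, Geom. Dedicata 6 (1977), 363--388.

\bibitem{LMMST} J. Lansdown, W. J. Martin, A. Munemasa, S. Suda, and H. Tanaka, On the spherical design properties of a $P$- and $Q$-polynomial association scheme, arXiv:2608.27082.

\bibitem{MS} W. J. Martin and C. L. Steele, On the ideal of the shortest vectors in the Leech lattice and other lattices, J. Algebraic Combin. 41 (2015), 707--726.

\bibitem{MW} W. J. Martin and J. S. Williford, There are finitely many $Q$-polynomial association schemes with given first multiplicity at least three, European J. Combin. 30 (2009), 698--704.

\bibitem{DLMF} NIST Digital Library of Mathematical Functions, \texttt{https://dlmf.nist.gov/}.

\bibitem{Suda} S. Suda, On spherical designs obtained from $Q$-polynomial association schemes, J. Combin. Des. 19 (2011), 167--177.

\bibitem{Suzuki} H. Suzuki, Association schemes with multiple $Q$-polynomial structures, J. Algebraic Combin. 7 (1998), 181--196.

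\end{thebibliography}

\end{document}
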